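# Division of finite dynamical systems is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau, Riva, Rolland and Voge proved that the equation $AX=B$ can be solved in polynomial time for partial dynamical systems if and only if it can for total ones. We show that both problems are NP-complete, even for explicitly given sums of cycles, and that irreducibility is coNP-complete. Under the Exponential Time Hypothesis, the exponent $1/2$ in the $2^{O(\sqrt N)}$ brute-force algorithm for sums of cycles is optimal, and division by a sum of two cycles is NP-intermediate. In contrast, $P(X)=B$ can be solved in polynomial time for every fixed polynomial $P$ over partial systems.

## 1. Introduction

A *partial system* is a finite digraph, taken up to isomorphism, with all out-degrees at most one. It is *total* if all out-degrees equal one. It is a *permutation* if it is a disjoint union of directed cycles. Sum is disjoint union and product is the direct product. We write $C_\ell$ for the cycle of length $\ell$ and $|A|$ for the number of vertices of $A$.

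**Division** asks, given $A\neq0$ and $B$, whether $AX=B$ has a solution. Unless stated otherwise, the inputs are explicit graphs, and $N=|A|+|B|$.

### Previous results

- For total systems, equations with a constant right-hand side are in NP [3]. Linear equations in *many* unknowns are NP-complete (see the introduction of [12]).
- Division is polynomial when $A$ and $B$ are connected and have a fixed point (Naquin and Gadouleau [10]). More generally, $P(X)=B$ is polynomial when the shortest cycle length in the nonconstant coefficients divides all the others (Porreca and Rolland [12]).
- For permutations, Bridoux, Crespelle, Phan and Richard [1] give an algorithm that is polynomial for fixed $A$. They note that brute force takes time $|B|e^{O(\sqrt n)}$, where $n=|B|/|A|$. They leave open whether time $|B|^{O(1)}e^{O(n^\varepsilon)}$ is possible for some $\varepsilon<1/2$, and they raise the complexity of irreducibility. For undirected graphs, direct-product primality is known to be graph-isomorphism-hard [2].
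- Gadouleau, Riva, Rolland and Voge [5] reduce univariate equations over partial systems to equations over total systems. Hence Division is polynomial in one setting if and only if it is in the other.

Whether Division is in P, NP-hard or intermediate is asked in [11]. Its complexity is listed as open, even for permutations, in [1, 4].

### New results

ETH denotes the Exponential Time Hypothesis. By [7], it implies that 3-SAT with $\nu$ clauses cannot be solved in time $2^{o(\nu)}$.

**Theorem A.** *Division is NP-complete for permutations, for total systems and for partial systems. For every fixed $\varepsilon>0$, this holds even when $A$ is a sum of at most $(\log N)^\varepsilon$ cycles of pairwise coprime lengths. Counting the solutions for permutations is #P-complete.*

Call a nonempty digraph *reducible* if it is a product of two factors, both different from $C_1$.

**Theorem B.** *Reducibility is NP-complete for permutations, total systems, partial systems, and arbitrary digraphs with loops allowed.*

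**Theorem C.** *There is a polynomial-time reduction from 3-SAT with $\nu$ clauses to Division of permutations with $|A|\le\nu^{o(1)}$ and $|B|\le\nu^{2+o(1)}$. Hence, under ETH, Division of permutations cannot be solved in time $2^{O(N^\varepsilon)}$ for any $\varepsilon<1/2$.*

Under ETH, this answers the question of [1] negatively.

**Theorem D.** *If Division with $A=C_a+C_b$ and $B$ a permutation is in P, then $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{O(\log^2 n)})$. Under ETH, this problem is neither in P nor NP-hard. It is NP-hard when lengths and multiplicities are written in binary.*

Division by one cycle is in P by [12], so two cycles is the exact threshold.

For the last theorem, let $P=\sum_{i=0}^hA_iX^i$ and $N=h+|B|+\sum_i|A_i|$. Let $\mathcal L$ be the set of cycle lengths in $A_1,\dots,A_h$. Let $\delta$ be the number of divisors of $\Lambda=\operatorname{lcm}\mathcal L$ that are at most $N$.

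**Theorem E.** *Over total or partial systems, $P(X)=B$ can be solved in time $\delta^{O(\delta)}N^{O(1)}$. This is polynomial whenever the lengths in $\mathcal L$ are bounded, in particular for every fixed $P$. It is $2^{N^{o(1)}}$ when $|\mathcal L|\le(\log N)^{o(1)}$.*

This extends polynomial-time solvability for a fixed divisor [1] from permutations to all partial systems and all degrees. It also shows that, under ETH, $(\log N)^\varepsilon$ in Theorem A cannot be replaced by $(\log N)^{o(1)}$.

### The idea

Multiplication by a sum of cycles can lose information. For example,
$$(C_2+C_3)(C_6+6C_1)=(C_2+C_3)(3C_2+2C_3).$$
Such identities underlie the non-cancellation examples of [10]. We use them to turn division by $K$ coprime cycles into a $K$-dimensional transportation problem. Transportation problems are already hard in dimension three [8], but in bounded dimension our cycles would be superpolynomially long. Letting $K$ grow slowly makes all lengths polynomial.

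## 2. Division as a system of inequalities

In- and out-degrees multiply in a direct product. So both factors of a nonempty permutation are permutations, even if arbitrary digraphs are allowed as factors. It therefore suffices to prove the lower bounds with $X$ ranging over permutations.

Let $R$ be the commutative $\mathbb Q$-algebra with basis $e_1=1,e_2,e_3,\dots$ and product $e_xe_y=e_{\operatorname{lcm}(x,y)}$. Since $C_xC_y=\gcd(x,y)C_{\operatorname{lcm}(x,y)}$, we may identify $C_\ell$ with $\ell e_\ell$. An element of $R$ is then a permutation exactly when, for every $\ell$, its coefficient of $e_\ell$ is a nonnegative integer multiple of $\ell$. The sum of coefficients extends $|\cdot|$ to a ring homomorphism.

The linear maps $\phi_d$ given by $\phi_d(e_\ell)=1$ if $\ell\mid d$, and $0$ otherwise, are also ring homomorphisms (Burnside's marks). By Möbius inversion, the values $\phi_d(Y)$ determine $Y\in R$.

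**Lemma 1.** *Let $Y\in R$. Then $e_aY=0$ if and only if $\phi_d(Y)=0$ for all multiples $d$ of $a$. For a permutation $A$, we have $AY=0$ if and only if $e_aY=0$ for every cycle length $a$ of $A$.*

*Proof.* Apply every $\phi_d$. Note that $\phi_d(A)\ne0$ exactly when some cycle length of $A$ divides $d$. ∎

The *spread* of a finite set of positive numbers is its maximum divided by its minimum.

**Lemma 2.** *Given $g,j\ge1$, one can find, in time polynomial in $gj$, a set of $g$ primes with spread less than $2^{1/j}$, all of size $O(gj\log(2gj))$.*

*Proof.* By the prime number theorem, some interval $(Q,2Q]$ with $Q=O(gj\log(2gj))$ contains at least $gj$ primes. Split it into $j$ half-open intervals of ratio $2^{1/j}$. One of them contains at least $g$ primes. ∎

### Frames

A *frame* consists of $K\ge2$ pairwise coprime integers $a_1,\dots,a_K$ and, for each $i$, a nonempty set $\Sigma_i$ of divisors of $a_i$ greater than $1$. Put
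$$A_\Sigma=\sum_{i=1}^KC_{a_i},\qquad W=\prod_i\Sigma_i,\qquad T=\prod_i(\Sigma_i\cup\{1\}).$$
Elements of $W$ are *words*. Elements of $T$ are *patterns*, in which $1$ acts as a wildcard. For $t\in T$, let $\dim t$ be the number of entries equal to $1$, and set
$$[t]=\{s\in W: s_i=t_i\text{ whenever }t_i\ne1\},\qquad \ell(t)=\prod_it_i,\qquad f_t=\prod_{i:\,t_i\ne1}(e_{t_i}-1).$$
By coprimality, $\ell$ is injective on $T$.

**Lemma 3.** *Let $\beta_t\in\ell(t)\mathbb Z$ for $t\in T$, and put*
$$Z_\beta=-\sum_{t\in T}(-1)^{\dim t}\beta_t\,e_{\ell(t)}.$$
*The permutations $X$ with $A_\Sigma X=A_\Sigma Z_\beta$ are exactly the elements*
$$X=Z_\beta+\sum_{s\in W}c(s)f_s\tag{1}$$
*such that $c(s)\in\ell(s)\mathbb Z$ for all $s\in W$ and, for all $t\in T$,*
$$\sum_{s\in[t]}c(s)\ \begin{cases}\ge\beta_t&\text{if $\dim t$ is even},\\ \le\beta_t&\text{if $\dim t$ is odd}.\end{cases}\tag{2}$$
*Distinct $c$ give distinct $X$.*

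*Proof.* We have $e_{a_i}f_t=0$ whenever $t_i\ne1$. Hence $A_\Sigma f_s=0$ for $s\in W$, and every element (1) satisfies the equation.

Conversely, let $X$ be a permutation satisfying the equation. By Lemma 1, $e_{a_i}X=e_{a_i}Z_\beta$ for all $i$. Let $x$ be a cycle length of $X$. The coefficients of $X$ are nonnegative, so $e_{\operatorname{lcm}(a_i,x)}$ occurs in $e_{a_i}X$. Thus, for each $i$, there is a pattern $t$ with
$$\operatorname{lcm}(a_i,x)=\operatorname{lcm}(a_i,\ell(t)).$$
It follows that $x\mid a_1\cdots a_K$ and that $\gcd(x,a_j)\in\Sigma_j\cup\{1\}$ for $j\ne i$. As $K\ge2$, the latter holds for every $j$. So $x\in\ell(T)$.

By triangularity, the $f_t$ form a basis of the span of the $e_{\ell(t)}$. We can therefore write, uniquely, $X-Z_\beta=\sum_{t\in T}c(t)f_t$. Multiplication by $e_{a_i}$ kills the $f_t$ with $t_i\ne1$. It is injective on the span of the other $f_t$, which involve only lengths coprime to $a_i$. Hence $c(t)=0$ whenever some $t_i=1$, and $X$ has the form (1).

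Finally, the coefficient of $e_{\ell(t)}$ in (1) is
$$(-1)^{\dim t}\Big(\sum_{s\in[t]}c(s)-\beta_t\Big).$$
These coefficients are nonnegative exactly when (2) holds. If each is a multiple of its $\ell(t)$, then taking $t=s$ gives $c(s)\in\ell(s)\mathbb Z$. The converse holds because $\ell(t)\mid\ell(s)$ for $s\in[t]$. ∎

**Output convention.** Each reduction below builds a permutation $A$ with $|A|>1$ and an integer combination $Z$ of cycles, and outputs $B=AZ$. If $AZ$ has a negative coefficient, then no permutation $X$ satisfies $AX=AZ$. In that case we output $B=C_1$ instead, which also gives no solution. Otherwise $B$ is a permutation with $|A|\,|Z|$ vertices.

### Exactly-one constraints

Write $[m]=\{1,\dots,m\}$. A *box* in $[m]^k$ is obtained by fixing some coordinates and leaving the others free. A *box instance* $(F,\mathcal D)$ consists of a set $F\subseteq[m]^k$ and a family $\mathcal D$ of boxes, each meeting $F$. A *solution* is a set $S\subseteq F$ with $|S\cap D|=1$ for all $D\in\mathcal D$.

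Take a frame with $K=k+1$ and all $|\Sigma_i|=m$. Fix $\sigma\in\Sigma_K$. Identify $[m]^k$, coordinate by coordinate, with the set of words ending in $\sigma$.

**Lemma 4.** *Give each $s\in F$ a weight $\omega(s)$ that is a positive multiple of $\ell(s)$. Suppose the weights have spread less than $2$. Then there are explicit $\beta_t\in\ell(t)\mathbb N$ with $\sum_t\beta_t\le2^K\sum_{s\in F}\omega(s)$ such that:*

1. *Every $c$ satisfying (2) vanishes outside $F$.*
2. *The functions $c$ that satisfy (2) and have $c(s)\in\omega(s)\mathbb Z$ for $s\in F$ are exactly the functions $\omega\mathbf 1_S$, where $S$ solves $(F,\mathcal D)$.*

*Proof.* Each $D\in\mathcal D$ is described by a pattern $t'$ in the first $k$ coordinates. *Mark* the two patterns $(t',\sigma)$ and $(t',1)$. Their dimensions have opposite parities, and both satisfy $[t]\cap F=D\cap F$. Define $\beta_t$ as follows.

| | $t$ marked | $t$ unmarked |
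|---|---|---|
| $\dim t$ even | $\ell(t)$ | $0$ |
| $\dim t$ odd | $\max_{s\in[t]\cap F}\omega(s)$ | $\sum_{s\in[t]\cap F}\omega(s)$ |

Each $\beta_t$ is a multiple of $\ell(t)$ and is at most $\sum_{s\in[t]\cap F}\omega(s)$. Each word lies in $[t]$ for $2^K$ patterns $t$. This gives the stated bound.

Suppose $c$ satisfies (2). The patterns of dimension $0$ give $c\ge0$. Let $s\notin F$. Replace its last letter by $1$ if $s_K=\sigma$, and its first letter by $1$ otherwise. The resulting pattern $t$ has dimension $1$ and $[t]\cap F=\emptyset$. So $\beta_t=0$ and $c(s)=0$. This proves the first claim.

For $s\in F$, replacing the last letter by $1$ gives a pattern of dimension $1$ with $[t]\cap F=\{s\}$. Hence $c(s)\le\omega(s)$. Under the divisibility assumption, $c=\omega\mathbf 1_S$ for some $S\subseteq F$.

For any function $\omega\mathbf 1_S$, the unmarked inequalities hold. The even marked inequality of $D$ says that $|S\cap D|\ge1$. The odd one says that $|S\cap D|\le1$, because any two weights sum to more than the largest weight. ∎

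## 3. Proof of Theorem A

A solution has $|B|/|A|$ vertices, and an isomorphism $AX\to B$ can be guessed along with $X$. So Division is in NP. A permutation is determined by its list of cycle multiplicities, so the counting problem is in #P.

We reduce from 3-Dimensional Matching [6]. Given $M\subseteq[\nu]^3$, this problem asks for a subset of $M$ using each value exactly once in each coordinate. We may assume that every value occurs in every coordinate. By adding disjoint triples on new values, we may also assume that $\nu$ is large.

Take $\varepsilon\le1$ rational, and put
$$\lambda=\lceil\log_2\nu\rceil,\qquad r=\lceil\lambda^{\varepsilon/2}\rceil,\qquad g=\Big\lceil\frac{\lambda}{r\log_2r}\Big\rceil,\qquad m=r^g,\qquad K=3r+1.$$
Then $m^r\ge\nu$ and $gr=\Theta(\lambda/\log\lambda)$. Implied constants may depend on $\varepsilon$.

**The box instance.** Encode $[\nu]$ injectively in $[m]^r$. Then $M$ becomes a set $F\subseteq[m]^{3r}$. Prescribing one entry of a triple means fixing $r$ coordinates. So the matchings are the solutions of a box instance with $3\nu$ boxes.

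**The frame.** By Lemma 2, choose $Kgr$ primes with spread less than $2^{1/(Kg)}$. They are all at most $Q=\lambda^{O(1)}$. Split them into $Kg$ groups of $r$ primes, and assign $g$ groups to each $i\in[K]$.

Let $a_i$ be the product of the $gr$ primes assigned to $i$. Let $\Sigma_i$ consist of the $m$ products that take one prime from each of these $g$ groups. Each $\ell(s)$ with $s\in W$ is a product of $Kg$ of our primes, so these numbers have spread less than $2$.

**The reduction.** Apply Lemma 4 with $\omega=\ell$, and output $A=A_\Sigma$ and $B=AZ_\beta$. By Lemmas 3 and 4, the solutions of $AX=B$ are in bijection with the matchings.

**Size.** Since $gr\log Q=O(\lambda)$, we have
$$a_i\le Q^{gr}=\nu^{O(1)},\qquad 2^K\le\ell(s)\le Q^{4gr}=\nu^{O(1)}.$$
Also $|F|\le\nu^3$. Thus $|A|$, $\sum_t\beta_t$ and $|B|$ are polynomial in $\nu$. So is $|T|$, because $\ell$ is injective. The graphs can therefore be written out in polynomial time.

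Moreover, $\log_2N\ge gr=\lambda^{1-o(1)}$. So $K\le(\log N)^\varepsilon$ for large $\nu$.

The reduction preserves the number of solutions. Counting perfect matchings in bipartite graphs is #P-complete [14], and it is the special case in which all triples have the form $(x,y,y)$. ∎

## 4. Proof of Theorem B

Reducibility is in NP: guess the factors and an isomorphism. For hardness, take an instance $(A,B)$ from Section 3. Here $A=\sum_{i=1}^KC_{a_i}$, with $K\ge2$ and pairwise coprime $a_i>1$.

First, $A$ is not reducible. Suppose $A=UV$. Some factor, say $U$, contains a cycle $C_u$ with $u>1$. Every cycle of $C_uV$ has length divisible by $u$, and $A$ has at most one such cycle. So $V$ is a single cycle $C_v$. Then $v$ divides every $a_i$, and so $v=1$.

Choose a prime $q$ with $N<q\le2N$, and put
$$Y=B+C_qA.$$
We claim that $Y$ is reducible if and only if $A$ divides $B$.

If $AX=B$, then $Y=A(X+C_q)$ is reducible.

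Conversely, let $Y=UV$ with $U,V\ne C_1$. Both factors are permutations. Since $|Y|\le qN<q^2$, we may assume that $|U|<q$. Then all cycle lengths of $U$ are coprime to $q$. Since $|V|<q^2$, we can write $V=V_0+C_qV_1$, where all cycle lengths of $V_0$ and $V_1$ are coprime to $q$.

Separating the cycles of $Y$ according to divisibility by $q$ gives $UV_0=B$ and $UV_1=A$. As $A$ is not reducible and $U\ne C_1$, we get $U=A$. So $A$ divides $B$. ∎

## 5. Proof of Theorem C

We embed the formula in a grid of nearly linear volume, using only *lines*, that is, boxes with one free coordinate. We then connect many small copies of Lemma 4. We may assume that $\nu$ is large.

### Step 1. Three families of disjoint constraints

We use a standard form of the reduction to 1-in-3-SAT [13]. Replace each clause $x\vee y\vee z$ by exactly-one constraints on
$$(\neg x,a,b),\qquad(b,y,c),\qquad(c,d,\neg z),$$
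with new variables $a,b,c,d$. These constraints can be satisfied exactly when the clause is true.

For the $i$-th occurrence of a variable $x$, create two elements $x_i$ and $\bar x_i$. Let $E$ be the set of all these elements, so $|E|=18\nu$. Form three families of subsets of $E$:

1. the pairs $\{x_i,\bar x_i\}$;
2. the pairs $\{\bar x_i,x_{i+1}\}$;
3. for each exactly-one constraint, the triple of its literal occurrences.

Each family consists of disjoint sets. The formula is satisfiable if and only if some subset of $E$ meets every one of these sets exactly once.

### Step 2. A box instance made of lines

Put $r=\lceil\sqrt{\log_2|E|}\,\rceil$, $\mu=2^r$ and $k=r+5$. Then $\mu^r\ge|E|$ and $\mu>2k$.

For $j=1,2,3$, extend family $j$ to a partition of $E$ by adding singletons. Give the parts distinct addresses in $[\mu]^r$. Define an injection $u^j:E\to[\mu]^k$ by
$$u^j(\xi)=(1,\,1,\ \text{position of $\xi$ in its part},\ \text{address of its part},\ 1,\,1).$$

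We join these words through intermediate words, in a greedy version of two-phase routing [15]. Let $(u,v)=(u^j,u^{j+1})$ with $j\in\{1,2\}$. We claim that there is $w=w^j:E\to[\mu]^k$ such that, for every $i\in[k]$, both maps
$$\xi\mapsto(w_{<i}(\xi),u_{>i}(\xi)),\qquad \xi\mapsto(v_{<i}(\xi),w_{>i}(\xi))\tag{3}$$
are injective. Choose the values $w(\xi)$ one at a time. For each $i$:

- At most $\mu^{i-2}$ other elements share $u_{>i}$ with $\xi$, and none do if $i\le2$. Each excludes at most $\mu^{k-i+1}$ values.
- At most $\mu^{k-i-1}$ other elements share $v_{<i}$ with $\xi$, and none do if $i\ge k-1$. Each excludes at most $\mu^i$ values.

In total, at most $2k\mu^{k-1}<\mu^k$ values are excluded. This proves the claim. The search takes polynomial time because $\mu^k=\nu^{1+o(1)}$.

Colour the letters of $u^1,w^1,u^2,w^2,u^3$ with colours $1,\dots,5$ respectively. The alphabet now has size $m=5\mu$. Starting from $u^1(\xi)$, overwrite coordinates $1,\dots,k$, in this order, with those of $w^1(\xi)$. Repeat with $u^2(\xi)$, $w^2(\xi)$ and $u^3(\xi)$. This gives a path $\psi_0(\xi),\dots,\psi_{4k}(\xi)$ in $[m]^k$. Let $F$ be the set of all points of these paths.

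The colour sequences at times $h$ and $h'$ differ in $\min(|h-h'|,k)$ positions. So the line through $\psi_{h-1}(\xi)$ and $\psi_h(\xi)$ contains no point from any other time. By (3), it contains no point of any other path. In particular, the paths are disjoint. Put all these lines in $\mathcal D$.

For each set in family $j$, the points $\psi_{2k(j-1)}(\xi)$ of its elements lie on a line in direction $3$. Add this line to $\mathcal D$. It contains no further point of $F$: other parts have other addresses, and other times have a different colour in coordinate $1$ or $k$.

In a solution of $(F,\mathcal D)$, selected and unselected points alternate along each path. Thus the points at times $0$, $2k$ and $4k$ are all selected or all unselected. It follows that $(F,\mathcal D)$ has a solution if and only if the formula is satisfiable. Also $|F|+|\mathcal D|=O(k\nu)$.

### Step 3. The division instance

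Put $K=k+\lceil\log_2m\rceil+1$. Choose $2K$ primes with spread less than $2^{1/(2K)}$. Use them to form a frame in which each $\Sigma_i$ consists of two primes and $a_i$ is their product. The numbers $\ell(s)$, $s\in W$, have spread less than $\sqrt2$. As in Lemma 4, identify $\{0,1\}^{K-1}$ with the words ending in $\sigma$.

Choose $km$ further primes $p_{ij}$, for $i\in[k]$ and $j\in[m]$, with spread less than $\sqrt2$. To do this, take $km+2K$ primes from Lemma 2 and discard those of the frame.

For $p=p_{ij}$, let $\alpha_p\in\{0,1\}^{K-1}$ be the $i$-th unit vector of length $k$, followed by the binary expansion of $j-1$. Let $\alpha_0$ be the zero vector. Define
$$q_p=\frac{p\,a_1\cdots a_K}{\ell(\alpha_p)},\qquad A=A_\Sigma+\sum_pC_{q_p}.$$

Call the points of $F$ and the lines of $\mathcal D$ *nodes*. For a node $v$, let $y(v)$ be the product of the $p_{ij}$ such that coordinate $i$ of $v$ is fixed to $j$. The map $y$ is injective.

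An *incidence* is a triple $(x,D,p)$ with $D\in\mathcal D$, $x\in F\cap D$ and $p=y(x)/y(D)$. We call the prime $p$ its *label*. Distinct incidences at the same node have distinct labels.

Attach to each node a weighted box instance in $\{0,1\}^{K-1}$.

- **At a point $x$.** The elements are $\alpha_0$ and the $\alpha_p$ for the labels $p$ at $x$. The weights are $\omega=\ell$. For each label $p=p_{ij}$ at $x$, include the box that fixes to zero the first $k$ coordinates other than the $i$-th. Among the elements, this box contains exactly $\alpha_0$ and $\alpha_p$.
- **At a line $D$.** The elements are the $\alpha_p$ for the labels $p$ at $D$. The weights are $\omega(\alpha_p)=p\,\ell(\alpha_p)$. The only box is the whole space.

In both cases the weights have spread less than $2$. Let $Z_v$ be the element $Z_\beta$ given by Lemma 4 at node $v$. Put
$$Z=\sum_vC_{y(v)}Z_v+\sum_{(x,D,p)}\ell(\alpha_p)\,C_{y(x)}f_{\alpha_p},\qquad B=AZ.$$
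Here $Z$ is an integer combination of cycles, because $\ell(s)f_s=\prod_i(C_{s_i}-s_iC_1)$ for $s\in W$.

### Step 4. Correctness

By Lemma 1, $AX=AZ$ holds if and only if
$$A_\Sigma X=A_\Sigma Z\qquad\text{and}\qquad e_{q_p}(X-Z)=0\ \text{ for all }p.$$

Every element of $R$ can be written uniquely as $X=\sum_yC_yX_y$, where $y$ has all its prime factors among the $p_{ij}$ and $X_y$ involves only lengths coprime to them. The element $X$ is a permutation exactly when every $X_y$ is.

For a permutation $X$, the first condition therefore says that $A_\Sigma X_{y(v)}=A_\Sigma Z_v$ at each node and that all other $X_y$ vanish. By Lemma 3, this means that
$$X=\sum_vC_{y(v)}\Big(Z_v+\sum_sc_v(s)f_s\Big),$$
where $c_v(s)\in\ell(s)\mathbb Z$ and $c_v$ satisfies the inequalities (2) of node $v$. By Lemma 4(1),
$$X-Z=\sum_{x\in F}c_x(\alpha_0)C_{y(x)}f_{\alpha_0}+\sum_{(x,D,p)}\Big[\big(c_x(\alpha_p)-\ell(\alpha_p)\big)C_{y(x)}+c_D(\alpha_p)C_{y(D)}\Big]f_{\alpha_p}.$$

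Fix $p$. Every word $s\ne\alpha_p$ has a letter dividing $q_p$, so $e_{q_p}f_s=0$. Hence
$$e_{q_p}(X-Z)=e_{q_p/p}f_{\alpha_p}\sum_{(x,D,p)}y(D)\Big[p\big(c_x(\alpha_p)-\ell(\alpha_p)\big)+c_D(\alpha_p)\Big]e_{y(x)},$$
where the sum is over the incidences with label $p$. These incidences have distinct points $x$. The factor $e_{q_p/p}f_{\alpha_p}$ involves only frame primes, and it is nonzero because $q_p/p$ is coprime to $\ell(\alpha_p)$. So the second condition is equivalent to
$$c_D(\alpha_p)=p\big(\ell(\alpha_p)-c_x(\alpha_p)\big)\quad\text{for every incidence }(x,D,p).\tag{4}$$

Suppose that $AX=AZ$. By (4), each $c_D(\alpha_p)$ is a multiple of its weight. Lemma 4(2) now applies at every node, so each $c_v$ encodes a solution of its local instance.

Equation (4) says that $\alpha_p$ is selected at $D$ exactly when it is not selected at $x$. This happens exactly when $\alpha_0$ is selected at $x$. Hence the set $S$ of points at which $\alpha_0$ is selected meets each line of $\mathcal D$ exactly once.

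Conversely, let $S$ solve $(F,\mathcal D)$. At $x\in S$, select only $\alpha_0$. At $x\notin S$, select all elements except $\alpha_0$. At $D$, select $\alpha_p$ for the label $p$ of its incidence with $S$. These are local solutions satisfying (4), so they give a permutation $X$ with $AX=AZ$.

### Step 5. Size

We have $K=O(r)$. The frame primes are at most $r^{O(1)}$, and $p_{ij}\le2^rr^{O(1)}$. Thus $|A|$ and each local sum $\sum_t\beta_t$ are at most $2^{O(r\log r)}=\nu^{o(1)}$. Since $r^2\le\log_2|E|+2r$,
$$y(v)\le\big(2^rr^{O(1)}\big)^{r+5}\le\nu^{1+o(1)}.$$
There are $\nu^{1+o(1)}$ nodes, and $|f_s|=0$ for $s\in W$. So $|B|\le\nu^{2+o(1)}$. All steps take polynomial time.

An algorithm running in time $2^{O(N^\varepsilon)}$ with $\varepsilon<1/2$ would therefore solve 3-SAT in time $2^{o(\nu)}$. ∎

## 6. Proof of Theorem D

We reduce from Bin Packing, which is strongly NP-complete [6]. There are $n$ items with integer sizes in $[\kappa]$, and $q\le n$ bins of capacity $\kappa$. Put $\nu=n+\kappa$, which we may assume to be large.

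**Item sizes as divisors.** Put
$$J=\lceil\log_2\kappa\rceil,\qquad U=2^{1+J(J+1)/2},\qquad a_2=2^JU\prod_{j=1}^J(2^j+1).$$
Write an item size as $w=2^i\rho$ with $0\le i\le J$ and $1\le\rho<2$. For $j=1,\dots,J$ in turn, divide $\rho$ by $1+2^{-j}$ if the result is still at least $1$. Since $1+2^{-(j-1)}\le(1+2^{-j})^2$, after step $j$ we have $1\le\rho<1+2^{-j}$.

This gives a set $I\subseteq[J]$ such that $w'=2^i\prod_{j\in I}(1+2^{-j})$ satisfies
$$1\le w'\le w<(1+1/\kappa)\,w'.$$
As the original sizes are integers, a set of items has $\sum w\le\kappa$ if and only if it has $\sum w'\le\kappa$.

Replace each size $w$ by $Uw'$ and the capacity by $U\kappa$. The new sizes are even divisors of $a_2$. Let $\Sigma_2$ be the set of new sizes, $n_v$ the number of items of size $v$, and $V=\sum_vn_vv$. With $\eta=1/(n\kappa)$, every size is at least $\eta V$.

**Bins as divisors.** Let $a_1$ be the product of the first $\lceil4\log_2\nu\rceil$ primes that do not divide $a_2$. Since $\log a_2=O(\log^2\nu)$, we have $\log a_1=O(\log\nu\log\log\nu)$.

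The number $a_1$ has $\Theta(\nu^4)$ divisors. They lie in $O(\nu^2\log a_1)$ half-open intervals of ratio $1+\eta$. So we can find in polynomial time a set $\Sigma_1$ of $q$ divisors greater than $1$ whose minimum $u^-$ and maximum $u^+$ satisfy $u^+<(1+\eta)u^-$.

**The reduction.** Apply Lemma 3 with $K=2$ and
$$\beta_{(u,v)}=0,\qquad\beta_{(u,1)}=uU\kappa,\qquad\beta_{(1,v)}=vn_vu^+,\qquad\beta_{(1,1)}=u^-V.$$
Write $c(u,v)=uvz_{uv}$. The division instance is solvable if and only if there are integers $z_{uv}\ge0$ with
$$\sum_vvz_{uv}\le U\kappa\quad(u\in\Sigma_1),\qquad\sum_uuz_{uv}\le n_vu^+\quad(v\in\Sigma_2),\qquad\sum_{u,v}uvz_{uv}\ge u^-V.$$

A packing gives such integers: let $z_{uv}$ count the items of size $v$ in bin $u$.

Conversely, the second inequality gives $\sum_uz_{uv}<n_v(1+\eta)\le n_v+1$, so $\sum_uz_{uv}\le n_v$. If this were strict for some $v$, then
$$\sum_{u,v}uvz_{uv}\le u^+(1-\eta)V<u^-V,$$
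contradicting the third inequality. So all items are placed. By the first inequality, they fit.

All integers involved have $O(\log^2\nu)$ bits, and there are polynomially many of them. The reduction thus takes polynomial time with binary output, and time $2^{O(\log^2\nu)}$ with explicit output. This proves the first and last assertions. It also shows that, under ETH, the explicit problem is not in P.

By Theorem E, proved next, the explicit problem can be solved in time $2^{N^{o(1)}}$. If it were NP-hard, then 3-SAT could be solved in time $2^{\nu^{o(1)}}$, contradicting ETH. ∎

## 7. Proof of Theorem E

Let $X$ be a total system. Its *unroll* $\mathcal U(X)$ is the multiset, over the periodic vertices $v$, of the infinite rooted trees of backward walks from $v$. Let $X\{d\}$ be the sum of the components of $X$ whose cycle length divides $d$. We use three published facts.

- **(F1)** The maps $X\mapsto\mathcal U(X)$ and $X\mapsto X\{d\}$ are semiring homomorphisms, where trees are multiplied level by level [10, 11].
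- **(F2)** Let $P$ be a nonconstant polynomial over total systems. Then $\mathcal U(P(X))=\mathcal U(P(Y))$ implies $\mathcal U(X)=\mathcal U(Y)$. Given $P$ and $B$, one can find in polynomial time a total system $X$ with $\mathcal U(P(X))=\mathcal U(B)$, if one exists [11, Section 3].
- **(F3)** An equation $P(X)=B$ over partial systems can be solved in polynomial time if $\mathcal L=\emptyset$. Otherwise, delete all acyclic components from the coefficients and from $B$. If the resulting total equation has no solution, neither does the original. Given any solution of the total equation, the original can be solved in polynomial time [5, Section 3].

By (F3), we may assume that all systems are total and that $\mathcal L\ne\emptyset$.

**Types.** A connected total system is a cyclic sequence of rooted trees. This sequence is a power of a unique primitive cyclic sequence $\tau$, which we call its *type*. Let $\pi(\tau)$ be the length of $\tau$. A component is determined by its type and its cycle length, which can be any multiple of $\pi(\tau)$. Let $X_\tau$ be the permutation formed by the cycles of the components of $X$ of type $\tau$.

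A tree of the unroll has a unique infinite branch, along which the type can be read. A component of type $\tau$ and cycle length $\ell$ contributes $\ell/\pi(\tau)$ copies of each of $\pi(\tau)$ trees. These trees depend only on $\tau$ and arise from no other type. Therefore
$$\mathcal U(X\{d\})=\mathcal U(Y\{d\})\iff\phi_d(X_\tau)=\phi_d(Y_\tau)\text{ for all }\tau.\tag{5}$$
In particular, the unrolls $\mathcal U(X\{d\})$ for $d\ge1$ determine $X$.

**Claim.** *$P(X)=P(Y)$ if and only if $e_aX_\tau=e_aY_\tau$ for all $a\in\mathcal L$ and all types $\tau$.*

If no element of $\mathcal L$ divides $d$, then $P(X)\{d\}=A_0\{d\}=P(Y)\{d\}$. For every other $d$, the polynomial $P\{d\}=\sum_iA_i\{d\}X^i$ is nonconstant. By (F1) and (F2), $P(X)\{d\}$ and $P(Y)\{d\}$ then have the same unroll exactly when $X\{d\}$ and $Y\{d\}$ do. The claim follows from (5) and Lemma 1.

**The algorithm.** Suppose first that a solution $X$ exists. For each $d\le N$ divisible by an element of $\mathcal L$, apply (F2) to $P\{d\}$ and $B\{d\}$. This yields a system with the same unroll as $X\{d\}$. From it we read off all the numbers $\phi_d(X_\tau)$.

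If $a\in\mathcal L$ and $x$ is a cycle length of $X$, then $\operatorname{lcm}(a,x)$ is a cycle length of $B$. So $H_{a,\tau}=e_aX_\tau$ involves only lengths at most $N$. We know $\phi_d(H_{a,\tau})$ for every $d\le N$: it is $\phi_d(X_\tau)$ if $a\mid d$, and $0$ otherwise. Möbius inversion gives all the $H_{a,\tau}$. In particular, it identifies the at most $N$ types occurring in $X$.

For each such type, we seek a permutation $Y_\tau=\sum_xy_xC_x$ with $e_aY_\tau=H_{a,\tau}$ for all $a\in\mathcal L$. Here $x$ ranges over the multiples of $\pi(\tau)$ up to $N$. This is the following system in nonnegative integers:
$$\sum_{x:\ \operatorname{lcm}(a,x)=d}x\,y_x=\text{coefficient of $e_d$ in }H_{a,\tau}\qquad(a\in\mathcal L,\ d\le N^2).$$
It is feasible, since $X_\tau$ is a solution.

Two unknowns in the same equation have the same value of $\operatorname{lcm}(x,\Lambda)$. So the system splits into independent blocks according to this value. Within a block, $x$ is determined by $\gcd(x,\Lambda)$, which is a divisor of $\Lambda$ and is at most $N$. Each block therefore has at most $\delta$ unknowns. Kannan's integer programming algorithm [9] solves it in time $\delta^{O(\delta)}N^{O(1)}$.

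Assemble $Y$ from the $Y_\tau$. By the claim, $P(Y)=B$.

On an arbitrary input, run the same procedure and verify the result, comparing sizes before constructing $P(Y)$. If any step or the verification fails, there is no solution.

**Bounding $\delta$.** If the lengths in $\mathcal L$ are bounded, then so is $\delta$.

If $|\mathcal L|\le(\log N)^{o(1)}$, then $\Lambda$ has $j\le|\mathcal L|\log_2N\le(\log N)^{1+o(1)}$ prime factors. For each fixed $\theta\in(0,1)$, Rankin's trick gives
$$\delta\le\sum_{d\mid\Lambda}(N/d)^\theta\le N^\theta\prod_{p\mid\Lambda}(1-p^{-\theta})^{-1}\le N^\theta\exp\big(O_\theta(j^{1-\theta})\big)=N^{\theta+o(1)}.$$
As $\theta$ is arbitrary, $\delta=N^{o(1)}$. The running time is then $2^{N^{o(1)}}$. ∎
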